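# A short proof of Parikh's theorem for one-register grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofman, Juzepczuk, Lasota and Pattathurajan proved that one-register automata and binary one-register context-free grammars have rational Parikh images. Danieli extended this to grammars of arbitrary arity. We give a short direct proof for arbitrary arity. Every derivation tree splits into a shallow tree and shallow pumps, and a greedy rule reinserts any collection of such pumps at boundedly many marked nodes. The only external result used is Parikh's theorem for finite alphabets. The proof also yields Danieli's star-height bound of two for one-register automata.

## 1. Introduction

### The theorem

Fix a countably infinite set $\mathbb A$ of *atoms*. Permutations of $\mathbb A$ act on all objects built from atoms. An object is *finitely supported* if there is a finite $S\subseteq\mathbb A$ such that every permutation fixing $S$ pointwise fixes the object. A finitely supported set is *orbit-finite* if its elements lie in finitely many orbits. An *orbit-finite union* is a union $\bigcup_{i\in I}X_i$ in which $I$ is orbit-finite and the map $i\mapsto X_i$ is finitely supported.

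A *vector* over an orbit-finite alphabet is a finite multiset of letters, written additively. The *Parikh image* $\operatorname{Par}(w)$ of a word is the multiset of its letters, and $\operatorname{Par}(L)=\{\operatorname{Par}(w):w\in L\}$. The *rational* sets of vectors form the least class that contains all singletons and is closed under orbit-finite unions (including the empty union) and the operations
$$X+Y=\{x+y:x\in X,\ y\in Y\},\qquad X^*=\{x_1+\dots+x_n:n\ge0,\ x_i\in X\}.$$

A *one-register grammar of arity $k$* has disjoint finite sets $Q$ and $H$. Its *symbols* are the pairs $s(a)$ with $s\in Q\cup H$ and $a\in\mathbb A$. A symbol is *nonterminal* if $s\in Q$ and *terminal* if $s\in H$. The grammar has a set of productions
$$q(a)\to s_1(b_1)\cdots s_\ell(b_\ell)\qquad(q\in Q,\ 0\le\ell\le k)$$
that is closed under permutations of atoms. Equivalently, the productions are given by finitely many rules guarded by Boolean combinations of equalities.

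Let $L(Z)$ be the set of terminal words derivable from a symbol $Z$. The language of the grammar is $\bigcup_{a\in\mathbb A}L(q_0(a))$ for a designated $q_0\in Q$.

**Theorem 1.** *In a one-register grammar of any arity, $\operatorname{Par}(L(Z))$ is rational for every nonterminal symbol $Z$. Hence the languages of one-register grammars and of nondeterministic one-register automata have rational Parikh images.*

The second sentence follows from the first by taking an orbit-finite union over initial symbols. Indeed, an automaton (with guessing) is the grammar with a production $q(a)\to h(b)\,q'(a')$ for each transition from $q(a)$ to $q'(a')$ reading $h(b)$, and productions $q(a)\to\varepsilon$ for accepting $q$.

### Previous work

Hofman, Juzepczuk, Lasota and Pattathurajan [4, Theorems 6 and 7] proved Theorem 1 for automata and for $k=2$. Their proof has two stages.

1. Automata are reduced, through several intermediate languages, to "anti-cycles". The Parikh images of these are characterised by a case analysis and the Ghouila-Houri theorem on Hamiltonian cycles.
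2. Ramsey's theorem and a tree transformation reduce grammars to derivations of bounded width, which are handled using the first stage.

They also showed that "rational" cannot be replaced by "semilinear", that is, by star height at most one.

Lasota and Pattathurajan [6] extended the automaton case to hierarchical register automata. Danieli [1, Theorems 28 and 29] proved that Parikh images of one-register automata have star height at most two, even when transitions read blocks of letters. Danieli then used the automaton result to obtain Theorem 1 for all $k$, and also showed that rationality fails for three registers.

### What is new

The contribution is the proof. It treats all arities at once and needs no preliminary theorem on automata, no Hamiltonicity theorem, no Ramsey theorem and no width reduction.

We follow the classical "small tree plus pumps" proof of Parikh's theorem [3, 5, 7]. The obstacle over an infinite alphabet is that inserting one pump can block another. For example, consider words whose neighbouring letters must differ. Either $cd$ or $dc$ can be inserted into the middle of $ab$, but they cannot be inserted there side by side.

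Two new lemmas overcome this. Lemma 3 shows that any number of pumps can be inserted, provided each initially fits in $k+1$ places. Lemma 4 shows that boundedly many places provide this for all the pumps needed to shrink a tree.

Several ideas come from [4]: moving subtrees between compatible productions, measuring depth by register changes, and the closure properties and induction of Section 4. We prove everything we use from these. A related pumping lemma for one-register automata appears in [2].

We use one result without proof.

**Parikh's theorem [7].** *The Parikh image of a context-free language over a finite alphabet is a finite union of sets $\{v\}+F^*$, where $F$ is a finite set of vectors, called periods.*

## 2. Sites and pumps

**Normal form.** Call a production $q(a)\to w$ *local* if every symbol of $w$ carries the atom $a$. Call it *fresh* if $w$ is nonempty and no symbol of $w$ carries $a$.

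Up to the order of its right side, any other production is $q(a)\to s_1(a)\cdots s_j(a)\,w$, where $w$ is nonempty and avoids $a$. For each of the finitely many orbits of such productions, add a new element $f$ to $Q$, and replace each production of the orbit by
$$q(a)\to s_1(a)\cdots s_j(a)\,f(a),\qquad f(a)\to w.$$
This preserves Parikh images and the bound $k$. So assume from now on that every production is local or fresh.

Applying the transposition of $a$ and $c$ gives the basic property of fresh productions:

> **(F)** If $q(a)\to w$ is fresh and $c$ does not occur in $w$, then $q(c)\to w$ is also a fresh production.

**Trees.** A *tree* is a finite, possibly unfinished, derivation tree. Each node is labelled by a symbol. It is either a *leaf* or is expanded by a production whose right side lists the labels of its children. A node expanded by an empty production does not count as a leaf. A tree $T$ is *complete* if all its leaves are terminal. We write $\operatorname{Par}(T)$ for the multiset of labels of its terminal leaves.

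A *site* is a node expanded by a fresh production. The *depth* of a tree is the largest number of sites on a branch.

A *signature* is a triple $(q,a,B)$ with $q\in Q$, $B\subseteq\mathbb A$, $|B|\le k$ and $a\in\mathbb A\setminus B$. A fresh production $q(a)\to w$, and any site expanded by it, has signature $(q,a,B)$, where $B$ is the set of atoms in $w$.

A *pump* is a tree whose root is a site and which has exactly one nonterminal leaf, the *hole*, with the same label as the root. Its signature is that of its root.

Signatures $(q,a,B)$ and $(q',c,C)$ are *compatible* if
$$q=q',\qquad a\notin C,\qquad c\notin B.$$
Sites and pumps are compatible if their signatures are. Two signatures with the same first two components are always compatible.

**Lemma 2.** *A list of pairwise incompatible signatures has length at most $r:=(2k+1)|Q|$.*

*Proof.* Consider the members $(q,a_1,B_1),\dots,(q,a_n,B_n)$ with a given $q$. The atoms $a_i$ are distinct, so at most $kn$ ordered pairs $(i,j)$ satisfy $a_i\in B_j$. By incompatibility, every unordered pair of indices supplies such an ordered pair. Thus $n(n-1)/2\le kn$, and $n\le 2k+1$. ∎

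We use two operations on a complete tree $T$. Both produce valid trees by (F), and both preserve the root label of $T$. Children always move together with their subtrees.

**Insertion.** Let a site $x$ of signature $(q,a,B)$ be compatible with a pump $P$ of signature $(q,c,C)$. Replace the children of $x$ by those of the root of $P$, and give the former children of $x$ to the hole.

The result is a complete tree with Parikh image $\operatorname{Par}(T)+\operatorname{Par}(P)$. The former hole is now a site of signature $(q,c,B)$. All sites of $T$ other than $x$ keep their signatures.

**Cutting.** Let $x$ and $y$ be compatible sites of signatures $(q,a,B)$ and $(q,c,C)$, with $x$ a proper ancestor of $y$. Form $T'$ by replacing the children of $x$ by those of $y$. Form $P$ from the original subtree at $x$ by making $y$ a leaf and relabelling the root $q(c)$.

Then $P$ is a pump of signature $(q,c,B)$, the tree $T'$ is complete and has fewer nodes than $T$, and
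$$\operatorname{Par}(T)=\operatorname{Par}(T')+\operatorname{Par}(P).$$
In $T'$ the site $x$ has signature $(q,a,C)$. All other surviving sites keep their signatures.

## 3. Inserting and removing pumps

Let $M$ be a finite multiset of signatures. A tree *contains* $M$ if it has distinct sites whose signatures form $M$. We say that $M$ *covers* a signature if at least $k+1$ members of $M$, counted with multiplicity, are compatible with it. A site, pump or fresh production is covered if its signature is.

**Lemma 3.** *Let $T$ be a complete tree containing $M$, and let $P_1,\dots,P_n$ be pumps covered by $M$, possibly with repetitions. Then some complete tree with the same root label as $T$ has Parikh image $\operatorname{Par}(T)+\sum_i\operatorname{Par}(P_i)$.*

*Proof.* Mark sites of $T$ whose signatures form $M$. We insert the pumps one at a time, each at a mark, and after each insertion we move that mark to the former hole. So only the middle component of a mark's signature can ever change.

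Call a mark *changed* if its current label differs from its original label. We maintain the following invariant, which holds initially:

> The changed marks have pairwise distinct labels.

Let the next pump have signature $(q,c,C)$.

If some mark currently has label $q(c)$, it is compatible with the pump. Insert the pump there. No mark changes its label, so the invariant is preserved.

Otherwise, consider $k+1$ marks that were originally compatible with the pump. If one of them is no longer compatible, then it is changed and its current label is $q(a)$ for some $a\in C$. By the invariant, this applies to at most $|C|\le k$ marks. So one of the $k+1$ marks is still compatible. Insert the pump there. This mark receives the label $q(c)$, which no other mark has, so the invariant is preserved. ∎

Put
$$m=(k+1)r,\qquad N=m+(m+1)2^m r+1.$$

**Lemma 4.** *For every complete tree $T$ there are*

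- *a multiset $M$ of at most $m$ signatures,*
- *a complete tree $T_0$ of depth at most $N$ that contains $M$ and has the same root label as $T$, and*
- *pumps $P_1,\dots,P_n$ of depth at most $N$ that are covered by $M$,*

*such that $\operatorname{Par}(T)=\operatorname{Par}(T_0)+\sum_i\operatorname{Par}(P_i)$.*

*Proof.* Mark sites in $k+1$ rounds. In each round, mark a maximal set of pairwise incompatible sites among those not yet marked. By Lemma 2 there are at most $m$ marks in total. Let $M$ be the multiset of their signatures. By maximality, a site that remains unmarked is compatible with a mark from every round. Hence:

> $(*)$ The signatures of the marks form $M$, and $M$ covers every unmarked site.

We show that from any complete tree of depth greater than $N$ satisfying $(*)$, we can cut a covered pump of depth at most $N$ while preserving $(*)$. Each cut decreases the number of nodes, so repeating this proves the lemma.

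Take a branch with the largest number of sites, and consider its last $N$ sites. By the choice of branch, the subtree at each of them has depth at most $N$. At least $N-m$ of them are unmarked. Colour each unmarked one by the pair
$$(\text{number of marks in its subtree},\ \ \text{set of marks compatible with it}).$$
There are at most $(m+1)2^m$ colours, so more than $r$ of these sites share a colour. By Lemma 2, two sites of that colour are compatible. Call them $x$ and $y$, with $x$ above $y$, and let their signatures be $(q,a,B)$ and $(q,c,C)$.

Cut at $x$ and $y$. The pump has depth at most $N$. By the first component of the colour, every mark in the subtree at $x$ lies strictly below $y$. So all marks survive with their signatures.

By $(*)$ and the second component of the colour, at least $k+1$ marks are compatible with both $x$ and $y$. The signature $(q,d,D)$ of such a mark satisfies
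$$a,c\notin D,\qquad d\notin B\cup C.$$
It is therefore compatible with $(q,c,B)$, the signature of the pump, and with $(q,a,C)$, the new signature of $x$. So $M$ covers both. No other surviving site changes its signature, and $(*)$ is preserved. ∎

Fix a nonterminal symbol $Z$, and define two sets of vectors:

- $\mathrm{Base}_M$ consists of the Parikh images of complete trees of depth at most $N$ that have root label $Z$ and contain $M$.
- $\mathrm{Pump}_M$ consists of the Parikh images of pumps of depth at most $N$ that are covered by $M$.

Then
$$\boxed{\ \operatorname{Par}(L(Z))=\bigcup_{|M|\le m}\bigl(\mathrm{Base}_M+\mathrm{Pump}_M^{\,*}\bigr).\ }\tag{1}$$
Lemma 4 gives the inclusion $\subseteq$, and Lemma 3 gives $\supseteq$.

The union is orbit-finite. Each $M$ is described by boundedly many atoms and elements of $Q$, and the indexed family is supported by the atom of $Z$. It remains to check that $\mathrm{Base}_M$ and $\mathrm{Pump}_M$ are rational.

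## 4. Trees of bounded depth

**Lemma 5.** *Let $X$ be a rational set over an alphabet $\Gamma$.*

*(a) If $(K_\gamma)_{\gamma\in\Gamma}$ is a finitely supported family of rational sets, then the substitution*
$$X[\gamma\mapsto K_\gamma]:=\bigcup_{\gamma_1+\dots+\gamma_n\in X}(K_{\gamma_1}+\dots+K_{\gamma_n})$$
*is rational.*

*(b) For every vector $u$, the set $\partial_uX:=\{v:v+u\in X\}$ is rational.*

*Proof.* Both parts follow by induction on the construction of $X$.

Substitution sends a singleton to a finite sum of rational sets, and it commutes with sum, star and union.

For (b), it suffices to treat a single letter $u$. Then $\partial_u$ sends a singleton to a singleton or to $\emptyset$, commutes with unions, and satisfies
$$\partial_u(X+Y)=(\partial_uX+Y)\cup(X+\partial_uY),\qquad \partial_u(X^*)=\partial_uX+X^*.$$

Indexed families remain finitely supported: add a support of $(K_\gamma)$, or of $u$, to the old support. ∎

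**Lemma 6.** *The sets $\mathrm{Base}_M$ and $\mathrm{Pump}_M$ are rational.*

*Proof.* The *record* of a tree is the multiset consisting of the labels of all its leaves and the signatures of all its sites. It is a vector over the orbit-finite alphabet of symbols and signatures.

Let $R_n(Y)$ be the set of records of trees with root label $Y$ and depth at most $n$, and put $R_{-1}(Y)=\emptyset$. Define $S_n(Y)$ in the same way, but using only trees whose root is a leaf or a site. For $n\ge0$,
$$S_n(Y)=\{Y\}\ \cup\bigcup_{\substack{\rho=(Y\to Y_1\cdots Y_\ell)\\ \text{fresh}}}\bigl(\{\operatorname{sig}\rho\}+R_{n-1}(Y_1)+\dots+R_{n-1}(Y_\ell)\bigr),\tag{2}$$
where $\operatorname{sig}\rho$ is the signature of $\rho$.

Erasing the atoms from the local productions gives an ordinary context-free grammar. For $s\in Q\cup H$, the sentential forms derivable from $s$ in that grammar form a context-free language over $Q\cup H$. Its Parikh image $K_s$ is rational by Parikh's theorem.

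A tree with root label $s(a)$ consists of a possibly trivial top part that uses only local productions, with trees attached whose roots are leaves or sites. Every node of the top part carries the atom $a$. Hence
$$R_n(s(a))=K_s[\,t\mapsto S_n(t(a))\,].\tag{3}$$

The productions form an orbit-finite set, and the maps $R_n$ and $S_n$ commute with permutations of atoms. So the union in (2) is orbit-finite and the substitution in (3) is finitely supported. By induction on $n$ and Lemma 5(a), all $S_n(Y)$ and $R_n(Y)$ are rational.

Let $\operatorname{clean}$ be the substitution that keeps terminal symbols, sends signatures to $\{0\}$, and sends nonterminal symbols to $\emptyset$. It discards vectors containing a nonterminal symbol and erases the signatures from the rest. Then
$$\mathrm{Base}_M=\operatorname{clean}\bigl(\partial_M R_N(Z)\bigr)$$
and
$$\mathrm{Pump}_M=\bigcup_{\substack{Y\to Y_1\cdots Y_\ell\\ \text{fresh, covered by }M}}\operatorname{clean}\Bigl(\partial_Y\bigl(R_{N-1}(Y_1)+\dots+R_{N-1}(Y_\ell)\bigr)\Bigr).$$
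Here $\partial_M$ requires the tree to contain $M$, and $\partial_Y$ removes the hole. The last union is orbit-finite, its family being supported by the atoms of $M$. Both sets are rational by Lemma 5. ∎

Equation (1) and Lemma 6 prove Theorem 1. ∎

## 5. Refinements from the same proof

This section is not needed for Theorem 1.

The *star height* of a rational set is the least nesting depth of stars in an expression for it. A grammar is *linear* if every right side contains at most one nonterminal symbol. One-register automata, including those that read blocks of letters, are linear grammars. The following therefore recovers the bound of [1].

**Corollary 7.** *The Parikh image of the language of a linear one-register grammar has star height at most two.*

*Proof.* Pass to the normal form. Call an element of $Q\cup H$ *inert* if it lies in $H$, or if it is one of the new elements $f$ and its right sides consist of terminal symbols. Inert elements have no local productions, and every right side has at most one non-inert symbol. Thus each vector of $K_s$ contains at most one occurrence of a non-inert letter. It follows that the periods of $K_s$ contain only inert letters.

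For inert $t$, equation (2) shows that $S_n(t(a))$ has star height zero. So (3) substitutes only sets of star height zero under stars. By induction, all $S_n(Y)$ and $R_n(Y)$ have star height at most one.

By the proof of Lemma 5, neither $\partial_u$ nor $\operatorname{clean}$ increases star height. Hence $\mathrm{Base}_M$ and $\mathrm{Pump}_M$ have star height at most one, and (1) gives the claim. ∎

The bound is optimal by the non-semilinearity example of [4].

**Prescribed end configurations.** The refinement [4, Lemma 8] concerns words read by an automaton from a configuration $q(a)$ to a configuration $p(b)$. To obtain it, replace the empty productions by $p(c)\to\#(c)$ for all $c\in\mathbb A$, where $\#$ is a new element of $H$. The required Parikh image is $\partial_{\#(b)}\operatorname{Par}(L(q(a)))$, which is rational by Theorem 1 and Lemma 5.

**Constants.** The models in [1] also allow constants. Suppose the productions are closed only under permutations that fix a finite set $D$ pointwise. Work over the atoms $\mathbb A\setminus D$, adding symbols $s_d(a)$ for $s\in Q\cup H$ and $d\in D$. Let $\phi$ send $s_d(a)$ to $s(d)$ and fix all other symbols.

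The productions whose images under $\phi$ are original productions form a grammar as in Section 1, and $\phi(L(Z))=L(\phi(Z))$. Apply Theorem 1, substitute by $\phi$, and add $D$ to all supports. This construction preserves linearity, so both Theorem 1 and Corollary 7 hold with constants.
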